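\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\Cd#1{(\C^{#1},0)}
\newcommand\mean[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title[Characteristic directions in higher dimension]
{Characteristic directions of higher-dimensional biholomorphisms: the existence of stable dynamics is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
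\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides which characteristic directions of a tangent to the identity diffeomorphism carry stable dynamics, even for a single polynomial germ of $\Cd{15}$ with integer coefficients and an isolated fixed point. The existence of a parabolic domain along a given characteristic direction is also undecidable, from dimension $41$ on.
\end{abstract}

\section{Introduction}

Consider a diffeomorphism $F\in\Diff\Cd d$ tangent to the identity, with homogeneous expansion
$$F(z)=z+F_{\nu}(z)+F_{\nu+1}(z)+\dots,\qquad F_\nu\neq0 .$$
A direction $[v]\in\P^{d-1}_\C$ is \emph{characteristic} if $F_\nu(v)\in\C v$, and \emph{degenerate} if moreover $F_\nu(v)=0$. An orbit $\{z_n\}$ is \emph{tangent} to $[v]$ if $z_n\ne0$, $z_n\to0$ and $[z_n]\to[v]$. This can only happen when $[v]$ is characteristic \cite[Proposition 2.3]{Hak}. Much of the local theory deals with two converse questions:
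\begin{enumerate}[$\circ$]
\item Which characteristic directions have a tangent orbit or, better, a tangent parabolic curve?
\item Which of them have a parabolic domain, and hence an open set of tangent orbits?
\end{enumerate}
Both are first steps in Abate's problem \cite[(OP14)]{Aba2} of describing the stable set of $F$ by means of characteristic directions, directors, indices and other invariants.

By theorems of \'Ecalle \cite{Eca} and Hakim \cite{Hak}, a non-degenerate direction has parabolic curves in any dimension, and it has parabolic domains if its directors have positive real part (see \cite{Ari-R}). In dimension two, after work of Abate \cite{Aba}, Molino \cite{Mol} and Vivas \cite{Viv}, the first question was settled by L\'opez-Hernanz and Rosas \cite{Lop-R}: when the fixed point is isolated, every characteristic direction is tangent to a parabolic curve. For the second one there are sufficient conditions, such as those in \cite{Viv,Lap}. In higher dimension, formal invariant curves are known to produce parabolic manifolds \cite{Lop-R-S-V}, and the extension of \cite{Lop-R} is raised in \cite[Remark 4.4]{Lop}. The literal extension fails: no orbit of $(x-x^2,y-y^3,z-z^3)$ is tangent to the characteristic direction $[0:1:2]$, since $z_n^2/y_n^2\to1$ along any convergent orbit with $y_nz_n\ne0$. What one should look for is therefore a criterion.

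We show that no effective criterion exists. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{Theorem}\label{main1}
Let $d\ge15$ and let $\mathcal A\subset\N$ be any recursively enumerable set. There exists a polynomial $F\in\Diff\Cd d$ with integer coefficients, tangent to the identity and with an isolated fixed point, such that all the directions $[v_a]=[1:a:0:\dots:0]$, $a\in\N$, are characteristic and the following holds:
\begin{itemize}
\item[1.] If $a\in\mathcal A$, then $F$ has a parabolic curve tangent to $[v_a]$.
\item[2.] If $a\notin\mathcal A$, then no orbit of $F$ is tangent to $[v_a]$.
\end{itemize}
In particular, for a suitable $F$ no algorithm decides, given $a$, whether $[v_a]$ has a tangent orbit or a tangent parabolic curve.
\end{Theorem}

The second question has the same answer.

\begin{Theorem}\label{main2}
Let $d\ge41$. From any $P\in\Z[m_1,\dots,m_{11}]$ one can compute a polynomial $F\in\Diff\Cd d$ with integer coefficients, tangent to the identity and with an isolated fixed point, such that $[v]=[1:0:\dots:0]$ is characteristic and the following holds:
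\begin{itemize}
\item[1.] If $P$ has a zero in $\Z^{11}$, then $F$ has a parabolic domain along $[v]$.
\item[2.] Otherwise, the points whose orbit is tangent to $[v]$ form a set of Lebesgue measure zero.
\end{itemize}
In particular, no algorithm decides whether such a germ has a parabolic domain along $[v]$.
\end{Theorem}

Hence, in high dimension, neither question can be answered by a finite computation with directors, indices, blow-ups or any other data obtained from the coefficients of $F$. In this effective sense Abate's problem has no solution. If the fixed point is not required to be isolated, it is even undecidable whether $F$ has any non-trivial convergent orbit (Corollary~\ref{cor1}), or any parabolic domain (Corollary~\ref{cor2}).

The closest results concern real vector fields. Arnold \cite{Arn} asked whether stability of an equilibrium is decidable. Da Costa and Doria \cite{Cos-D} treated fields given by elementary functions, and Korda \cite{Kor} and Shevchenko, Liu and Liu \cite{She-L-L} recently proved undecidability for polynomial fields. In the holomorphic setting all complex orbits have to be controlled, and we make the integers appear as resonances between oscillations. Letting a polynomial act on a power series through Euler operators, as we do in Section~\ref{sec:proof}, is a device of Denef and Lipshitz \cite{Den-L}. The parabolic curves are obtained by Hakim's fixed point method.

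Sections~\ref{sec:fields} and \ref{sec:diffeos} attach diffeomorphisms to certain polynomial vector fields and compare their dynamics. Theorem~\ref{main1} is proved in Section~\ref{sec:proof}, and the last section is devoted to parabolic domains.

\section{Triangular vector fields}\label{sec:fields}

A polynomial vector field $Y=(Y_1,\dots,Y_N)$ on $\C^N$ will be called \emph{triangular} if
$$Y_j(u)=A_j(u_1,\dots,u_{j-1})\,u_j+B_j(u_1,\dots,u_{j-1}),\qquad j=1,\dots,N.$$
We follow it in a direction of complex time, given by $\sigma\in\C$ with $|\sigma|=1$. The \emph{mean} of a function $f$ on $[s_0,\infty)$ is $\mean f=\lim_{s\to\infty}s^{-1}\int_{s_0}^sf$, when the limit exists.

\subsection*{\emph{Approximate trajectories}}
An \emph{approximate trajectory} of $Y$ in the direction $\sigma$ is a continuous, piecewise $C^1$ map $u\colon[s_0,\infty)\to\C^N$ such that
$$u(s)=o(s)\qquad\text{and}\qquad u'(s)=\sigma Y(u(s))+O(s^{-4}).$$
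Its coordinates can be studied one after another with the following fact.

\begin{lemma}\label{scalar}
Let $\lambda\in\C$ and $b>1$. If $f(s)=O(s)$ and $f'=\lambda f+O(s^{-b})$, then $f(s)=ce^{\lambda s}+O(s^{1-b})$ for some $c\in\C$, where $c=0$ unless $\real\lambda=0$.
\end{lemma}
\begin{proof}
Put $r=f'-\lambda f$. If $\real\lambda\ge0$, then $f(s)=ce^{\lambda s}-\int_s^\infty e^{\lambda(s-\tau)}r(\tau)\,d\tau$ and the integral is $O(s^{1-b})$. When $\real\lambda>0$, the growth of $f$ forces $c=0$. If $\real\lambda<0$, we integrate from $s_0$ instead, and splitting the integral at $s/2$ gives $f(s)=O(s^{-b})$.
\end{proof}

In particular, $u_j$ has a limit if $Y_j=0$. We call an approximate trajectory \emph{stable} if
\begin{enumerate}[(i)]
\item $\real\left(\sigma\mean{A_j(u)}\right)\le0$ for every $j$ for which this mean exists, and
\item $\real\lim u_j\neq0$ for every $j$ such that $Y_j=0$.
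\end{enumerate}

\subsection*{\emph{Regular solutions}}
Let $S_\sigma=\{t\in\C:|\imag(t/\sigma)|<1\}$. A \emph{regular solution} of $Y$ in the direction $\sigma$ is a bounded holomorphic solution $u^*\colon S_\sigma\to\C^N$ of $du/dt=Y(u)$, together with decompositions
$$A_j(u^*(t))=G_j'(t)-\chi_j,\qquad j=1,\dots,N,$$
where $\chi_j\in\C$ and $G_j$ is holomorphic on $S_\sigma$ with bounded real part. It is \emph{neutral} if all the $\chi_j$ vanish. It is \emph{attracting} if $\sigma=1$ and, for each $j$, either $\real\chi_j>0$, or else $\chi_j=0$, $A_j$ is constant and $B_j=0$.

\subsection*{\emph{Diophantine sets}}
We will use two forms of Matiyasevich's solution of Hilbert's tenth problem. Part a) is his nine unknowns theorem, proved in \cite{Jon} (it also follows from \cite[Theorem 1.1]{Sun}), and part b) is \cite[Corollary 1.1]{Sun}.

\begin{theorem}\label{hilbert}
\begin{enumerate}[a)]
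\item For every recursively enumerable set $\mathcal A\subset\N$ there is $P\in\Z[\alpha,m_1,\dots,m_9]$ such that $a\in\N$ belongs to $\mathcal A$ if and only if $P(a,m)=0$ for some $m\in\N^9$.
\item No algorithm decides whether a polynomial in $\Z[m_1,\dots,m_{11}]$ has a zero in $\Z^{11}$.
\end{enumerate}
\end{theorem}

\section{Diffeomorphisms}\label{sec:diffeos}

Let $Y$ be a triangular vector field on $\C^N$ of degree $\delta\ge1$. Give each variable $u_j$ a \emph{weight} $e_j\in\{1,2\}$, in such a way that $Y_j=0$ whenever $e_j=1$. Fix $\varepsilon\in\{0,1\}$ and a multiple $k$ of $8$ with
$$k\ge4\delta+4N+10 .$$
In coordinates $(x,U)\in\C\times\C^N$, put $u_j=U_j/x^{e_j}$ and define $F_\varepsilon(x,U)=(\tilde x,\tilde U)$ by
\begin{equation}\label{eq:F}
\tilde x=x(1-x^k),\qquad
\tilde U_j=(1-x^k)^{e_j}\left(U_j+x^{k-2+e_j}\,Y_j(u)\right)+\varepsilon U_j^{2k}.
\end{equation}
Outside $\{x=0\}$ and near the origin, this reads
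\begin{equation}\label{eq:euler}
\tilde u_j=u_j+hY_j(u)+\frac{\varepsilon U_j^{2k}}{\tilde x^{e_j}},\qquad h=x^{k-2},
\end{equation}
and the last term is $O(h^2)$ as long as $U=O(x)$. So $F_\varepsilon$ is close to Euler's scheme for $Y$ with step $h$. We will also use
$$Z=\frac1{kx^k},\qquad t=\frac1{2x^2},\qquad \ell=\frac k2-1,$$
which satisfy
\begin{equation}\label{eq:time}
\tilde Z=Z+1+O(1/Z),\qquad \tilde t=t+h+O(h^2),\qquad |h|=|2t|^{-\ell},
\end{equation}
and $\ell\ge2\delta+2N+4$.

\begin{lemma}\label{basic}
\begin{enumerate}[a)]
\item $F_\varepsilon$ is polynomial and tangent to the identity, and the origin is an isolated fixed point of $F_1$.
\item If $Y$ depends on some variable of weight $2$, then every direction $[1:b]$ such that $b_j=0$ whenever $e_j=2$ is characteristic and degenerate.
\item Let $\omega_1,\dots,\omega_\kappa$ be the distinct roots of a rational polynomial. Assume that among the variables of weight $2$ there are $p_1,\dots,p_\kappa$ whose components in $Y$ are $\omega_1p_1,\dots,\omega_\kappa p_\kappa$. Assume also that the other components are polynomials with rational coefficients in the remaining variables and the pairs $(\omega_j,p_j)$, symmetric in these pairs. Then an explicit linear change of coordinates, fixing the directions in b), turns $F_\varepsilon$ into a map with integer coefficients.
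\end{enumerate}
\end{lemma}
\begin{proof}
a) Since $k-2+e_j-2\delta\ge2$, the expression $x^{k-2+e_j}Y_j(u)$ is a polynomial in $(x,U)$ divisible by $x^2$. Fixed points lie in $\{x=0\}$, where $F_1$ is given by $U_j\mapsto U_j+U_j^{2k}$.

b) A monomial of $Y_j$ of degree $e$ in the variables of weight $2$ gives a monomial of $x^kY_j(u)$ of degree $k-e$, and distinct monomials give distinct monomials. All other nonlinear terms of \eqref{eq:F} have degree greater than $k$. So the nonlinear terms of lowest degree are those with $e$ maximal. As $e\ge1$ for them, they vanish at $(1,b)$.

c) Substitute $x^2p_j=\sum_{l=0}^{\kappa-1}\omega_j^l\xi_l$, which is an invertible linear change. The Galois group permutes these linear forms as it permutes the $\omega_j$. Thus it fixes the components of $F_\varepsilon$ not associated with the $p_j$. The new components $\tilde\xi_l$ are the unique solution of a linear system whose equations are permuted by the Galois group, so they are fixed too. The coefficients are now rational, and conjugation by a suitable integer homothety clears the denominators.
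\end{proof}

\subsection*{\emph{From orbits to trajectories}}
We call an orbit $\{(x_n,U_n)\}$ of $F_\varepsilon$ \emph{admissible} if it converges to the origin, $x_n\ne0$ for all $n$ and, in case $\varepsilon=1$, $U_n=O(x_n)$. Every orbit tangent to a direction $[1:b]$ is admissible. Since $F_0$ fixes $\{x=0\}$ pointwise, so is every \emph{non-trivial convergent} orbit of $F_0$, that is, every orbit that tends to the origin without reaching it.

\begin{lemma}\label{orbits}
Given an admissible orbit, put $s_n=(kn)^{2/k}/2$ and let $u(s)$ be the piecewise affine map whose value at $s_n$ is the coordinate $u$ of $(x_n,U_n)$. Then $u$ is an approximate trajectory of $Y$, in a direction $\sigma$ that depends only on $x_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:time} we have $Z_n\sim n$, and then $Z_n=n+O(\log n)$. As $x_{n+1}/x_n\to1$, there is a $k$-th root of unity $\zeta$ such that $x_n=\zeta(kn)^{-1/k}(1+O(n^{-1}\log n))$. Put $\sigma=\zeta^{-2}$ and $\Delta_n=s_{n+1}-s_n$. Then $\Delta_n\asymp s_n^{-\ell}$ and $n\asymp s_n^{\ell+1}$, so
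\begin{equation}\label{eq:step}
h_n=\sigma\Delta_n\left(1+O(s_n^{-\ell})\right).
\end{equation}
Since $U_n\to0$ and $|x_n|^{-2}\sim2s_n$, we have $u(s)=o(s)$. For $s_n<s<s_{n+1}$, \eqref{eq:euler} and \eqref{eq:step} give $u'(s)=\sigma Y(u(s_n))+O(s^{\delta-\ell})$, and therefore $u(s)-u(s_n)=O(s^{\delta-\ell})$. Hence $u'(s)=\sigma Y(u(s))+O(s^{2\delta-\ell})$, and $2\delta-\ell\le-4$.
\end{proof}

\begin{lemma}\label{measure}
Assume that all the weights are $2$. Let $W$ be the set of points whose orbit is tangent to $[1:0:\dots:0]$ if $\varepsilon=1$, or is non-trivial and convergent if $\varepsilon=0$. If $W$ has positive Lebesgue measure, then $Y$ has a stable approximate trajectory.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. Let $W_0$ be the set of points of $W$ whose whole orbit satisfies $|x_n|\le\eta$ and $\max_j|U_{j,n}|\le|x_n|^\varepsilon$. Every orbit in $W$ enters $W_0$, and preimages of null sets by $F_\varepsilon$ are null, because its Jacobian is a nonzero polynomial. So $W_0$ has positive measure. We show that conditions (i) and (ii) hold for the approximate trajectory of almost every point of $W_0$. The exceptional sets are Borel, so by Fubini's theorem we may fix $j$ and all the coordinates other than $U_j$.

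Take two points of $W_0$ that differ only in $U_j$. Their orbits have the same coordinates $x,u_1,\dots,u_{j-1}$ at all times. By \eqref{eq:euler}, the difference $D_n$ of their coordinates $u_j$ satisfies
$$D_{n+1}=D_n\left(1+h_nA_j(u(s_n))+\theta_n\right),\qquad|\theta_n|\le C|x_n|^{2k-1},$$
where also $|h_nA_j(u(s_n))|\le C|x_n|^{k-2-2\delta}$. For small $\eta$ the factor in parentheses is within $1/2$ of $1$. The series $\sum|x_n|^{2k-4-4\delta}$ converges, since the exponent exceeds $k$. Together with the estimates in the proof of Lemma~\ref{orbits}, this shows that if $D_0\ne0$ then
$$\log|D_n|=\real\Big(\sigma\int_{s_1}^{s_n}A_j(u(s))\,ds\Big)+O(1).$$
If (i) fails for the index $j$, then $D_n$ grows exponentially in $s_n$, whereas $D_n=o(s_n)$. So (i) fails for at most one value of $U_j$.

If $Y_j=0$, then $|\lim D_n|\ge c|D_0|$, with $c>0$ depending only on $x_0$. The initial value of $u_j$ is thus a Lipschitz function of $\lim u_j$. The values for which (ii) fails lie in a Lipschitz image of a subset of $i\R$, which is null in $\C$.
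\end{proof}

\subsection*{\emph{Parabolic curves and parabolic domains}}
We use the terminology of \cite{Lop-R}. Let $\Omega\subset\C^d$ be a simply connected complex submanifold with $0\in\partial\Omega\setminus\Omega$ and $F(\Omega)\subset\Omega$, on which $F^n\to0$ locally uniformly. It is a \emph{parabolic curve} if it has dimension one and a \emph{parabolic domain} if it is open. We say that the curve is \emph{tangent} to $[v]$, or that the domain is \emph{along} $[v]$, when all its orbits are tangent to $[v]$.

\begin{theorem}\label{manifolds}
Let $u^*$ be a regular solution of $Y$ in the direction $\sigma\in\{1,i\}$.
\begin{enumerate}[1.]
\item If $u^*$ is neutral, then $F_\varepsilon$ has a parabolic curve tangent to $[1:b]$, where $b_j=0$ if $e_j=2$ and $b_j$ is the constant $u_j^*$ if $e_j=1$.
\item If $u^*$ is attracting and all the weights are $2$, then $F_\varepsilon$ has a parabolic domain along $[1:0:\dots:0]$.
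\end{enumerate}
\end{theorem}
\begin{proof}
As $8$ divides $k$, there is $\zeta$ with $\zeta^k=1$ and $\zeta^{-2}=\sigma$. For large $R$ consider the simply connected domain
$$\Pi=\left\{x=\zeta(kZ)^{-1/k}:\ \real Z>R,\ |\imag Z|<(\real Z)^{1/2}\right\}.$$
Constants below do not depend on $R$. By \eqref{eq:time}, $\Pi$ is invariant by $x\mapsto\tilde x$ and $\real\tilde Z\ge\real Z+1/2$, so $x_n\to0$ uniformly on $\Pi$. On $\Pi$ we have
$$t=\tfrac\sigma2(kZ)^{2/k},\qquad h=\sigma(kZ)^{2/k-1},\qquad\imag(t/\sigma)=O\big((\real Z)^{2/k-1/2}\big).$$
Hence $|\imag(t/\sigma)|<1/2$ if $R$ is large. In this smaller strip $u^*$, $e^{\pm G_j}$ and their derivatives are bounded.

Over $\Pi$ we use the coordinates $v_j=(u_j-u_j^*(t))e^{-G_j(t)}$. For $\max|v_j|<2$, Taylor's formula, \eqref{eq:euler} and \eqref{eq:time} give
\begin{equation}\label{eq:v}
\tilde v_j=(1-h\chi_j)v_j+hW_j(t,v)+r_j(x,v),\qquad|r_j|\le C|h|^2,
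\end{equation}
where $r_j$ is holomorphic and
$$W_j=e^{-G_j}\left[\big(A_j(u)-A_j(u^*)\big)u_j+B_j(u)-B_j(u^*)\right].$$
The function $W_j$ is a polynomial in $v_1,\dots,v_j$ with bounded coefficients, and it vanishes when $v_1=\dots=v_{j-1}=0$.

\emph{Proof of 1.} Here $\tilde v=v+g(x,v)$, with $g_j=hW_j+r_j$. Put $L_j=2(N-j+1)$. Let $\mathcal B$ be the set of holomorphic maps $\varphi\colon\Pi\to\C^N$ with $|\varphi_j|\le|t|^{-L_j}$, which is complete for the distance $\|\varphi-\psi\|=\max_j\sup|t|^{L_j}|\varphi_j-\psi_j|$. We have $L_i\ge L_j+2$ for $i<j$, and $\ell\ge L_j+2$. The form of $W_j$ and Cauchy's estimates for $r_j$ then give, for $\varphi,\psi\in\mathcal B$,
\begin{align*}
|g_j(x,\varphi(x))|&\le C|h||t|^{-L_j-2},\\
|g_j(x,\varphi(x))-g_j(x,\psi(x))|&\le C|h||t|^{-L_j-2}\|\varphi-\psi\|.
\end{align*}
Since $|t|\asymp(\real Z)^{2/k}$, $|h|\asymp(\real Z)^{2/k-1}$ and $\real Z_n\ge\real Z_0+n/2$, we also have
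$$\sum_{n\ge0}|h_n||t_n|^{-L_j-2}\le C|t_0|^{-L_j-1}.$$
Therefore, for large $R$, the formula
$$T\varphi(x_0)=-\sum_{n\ge0}g(x_n,\varphi(x_n))$$
defines a contraction of $\mathcal B$. Its fixed point satisfies $\varphi(\tilde x)=\varphi(x)+g(x,\varphi(x))$, so the graph $v=\varphi(x)$ is invariant. On this graph $u$ is bounded, and $u-u^*(t)\to0$ along every orbit. As $U_j=x^{e_j}u_j$, it is a parabolic curve tangent to $[1:b]$.

\emph{Proof of 2.} Let $J$ be the set of indices with $\real\chi_j>0$. For $j\notin J$ we have $\chi_j=0$ and $W_j=0$. In general $|W_j|\le C\max_{i<j}|v_i|$, so we can choose $0<\rho_1<\dots<\rho_N<1$ such that $|W_j|\le\rho_j\real\chi_j/4$ whenever $j\in J$ and $|v_i|\le\rho_i$ for all $i$. Let
$$\Omega=\left\{x\in\Pi,\quad|v_j|<\rho_j\ \text{ for }j\in J,\quad|v_j|<\rho_j-(\real Z)^{-2/k}\ \text{ for }j\notin J\right\}.$$
For large $R$ this is a non-empty contractible open set with $0\in\partial\Omega$.

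Let us check that it is invariant. Since $\sigma=1$, the argument of $h$ is small, and $|1-h\chi_j|\le1-|h|\real\chi_j/2$ for $j\in J$. By \eqref{eq:v},
$$|\tilde v_j|\le\rho_j-|h|\rho_j\real\chi_j/4+C|h|^2<\rho_j\qquad(j\in J).$$
For $j\notin J$, the coordinate $v_j$ changes by $O(|h|^2)=O((\real Z)^{-2+4/k})$. The corresponding radius increases by at least $c(\real Z)^{-1-2/k}$, which is larger because $k>6$. So $\Omega$ is invariant. Finally $U=O(x^2)$ on $\Omega$, so the orbits converge uniformly and are tangent to $[1:0:\dots:0]$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof}

Let $P(\alpha,m)$ be the polynomial associated with $\mathcal A$ by Theorem~\ref{hilbert}. Multiplying together all the polynomials obtained from $P$ by permuting $m_1,\dots,m_9$, we can assume that it is symmetric in these variables. Define $Q\in\Z[\alpha,p_1,\dots,p_9]$, also symmetric in the $p_j$, by
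\begin{equation}\label{eq:Q}
Q(\alpha,p)\,e^{p_1+\dots+p_9}=P\Big(\alpha,p_1\frac\partial{\partial p_1},\dots,p_9\frac\partial{\partial p_9}\Big)e^{p_1+\dots+p_9}=\sum_{\mu\in\N^9}P(\alpha,\mu)\frac{p^\mu}{\mu!}.
\end{equation}
Put $\omega_j=2\cos(2\pi j/19)$ for $j=1,\dots,9$. These numbers form a complete set of conjugate real algebraic integers. They are linearly independent over $\Q$, because the primitive $19$th roots of unity are. Let $Y$ be the triangular vector field on $\C^{14}$ given by
\begin{equation}\label{eq:Y1}
\begin{gathered}
\dot\alpha=0,\qquad\dot p_j=\omega_jp_j\quad(j=1,\dots,9),\qquad\dot w=0,\\
\dot q=(\omega_1p_1+\dots+\omega_9p_9-w)\,q,\qquad\dot y_1=q-1,\qquad\dot y_2=Q(\alpha,p)\,q.
\end{gathered}
\end{equation}
The variable $y_1$ drifts away unless $w$ is in resonance with the frequencies $\omega_j$, and $y_2$ drifts away unless that resonance is a zero of $P$. This is made precise by the next lemma, on which the proof of Theorem~\ref{main1} rests.

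\begin{lemma}\label{resonance}
Let $a\in\N$.
\begin{enumerate}[a)]
\item If $Y$ has an approximate trajectory, in any direction, with $\alpha(s)\to a$, then $P(a,m)=0$ for some $m\in\N^9$.
\item If $P(a,m)=0$ for some $m\in\N^9$, then $Y$ has a neutral regular solution in the direction $i$ with $\alpha\equiv a$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $\sigma$ be the direction. By Lemma~\ref{scalar},
$$p_j(s)=c_je^{\sigma\omega_js}+O(s^{-3}),\qquad w(s)=w_\infty+O(s^{-3}),$$
where $c_j=0$ unless $\sigma=\pm i$. The function $E(s)=\exp\sum_jc_je^{\sigma\omega_js}$ and its reciprocal are bounded. Since $q=o(s)$, the quotient $f=q/E$ satisfies $f'=-\sigma w_\infty f+O(s^{-2})$. Using Lemma~\ref{scalar} again, we find $\gamma\in\C$, equal to zero unless $\sigma w_\infty\in i\R$, such that $q=\gamma Ee^{-\sigma w_\infty s}+o(1)$. Expanding $E$ and using \eqref{eq:Q},
\begin{align*}
q&=\gamma\sum_{\mu\in\N^9}\frac{c^\mu}{\mu!}\,e^{\sigma(\mu\cdot\omega-w_\infty)s}+o(1),\\
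Q(\alpha,p)\,q&=\gamma\sum_{\mu\in\N^9}P(a,\mu)\frac{c^\mu}{\mu!}\,e^{\sigma(\mu\cdot\omega-w_\infty)s}+o(1).
\end{align*}
Every term with a nonzero coefficient has a purely imaginary exponent, and the coefficients are summable. So the means can be computed term by term, and only the indices with $\mu\cdot\omega=w_\infty$ contribute. By linear independence there is at most one such index.

Now $y_1=o(s)$ implies $\mean q=1$. Hence there is $m\in\N^9$ with $m\cdot\omega=w_\infty$ and $\gamma c^m/m!=1$. Likewise $y_2=o(s)$ implies $0=\mean{Q(\alpha,p)q}=P(a,m)$.

b) Put $\lambda_\mu=(\mu-m)\cdot\omega$ and define
$$\alpha=a,\quad p_j=e^{\omega_jt},\quad w=m\cdot\omega,\quad q=m!\,e^{p_1+\dots+p_9-wt}=\sum_{\mu}\frac{m!}{\mu!}e^{\lambda_\mu t},$$
$$y_1=\sum_{\mu\ne m}\frac{m!}{\mu!}\frac{e^{\lambda_\mu t}}{\lambda_\mu},\qquad y_2=\sum_{\mu\ne m}P(a,\mu)\frac{m!}{\mu!}\frac{e^{\lambda_\mu t}}{\lambda_\mu}.$$
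For $\mu\neq m$, the number $\lambda_\mu$ is a nonzero algebraic integer in a field of degree $9$, and its conjugates have modulus at most $2\|\mu-m\|_1$. Its norm is a nonzero integer, so $|\lambda_\mu|\ge(2\|\mu-m\|_1)^{-8}$. Consequently the series converge normally to bounded functions on $S_i=\{|\real t|<1\}$. They solve \eqref{eq:Y1}, by \eqref{eq:Q} and because $P(a,m)=0$. As functions $G$ we take $\omega_jt$ for $p_j$, $p_1+\dots+p_9-wt$ for $q$, and $0$ for the other variables. Their real parts are bounded on $S_i$, and all the constants $\chi$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $d>15$, add to \eqref{eq:Y1} variables with zero components, which does not affect Lemma~\ref{resonance}. Give weight $1$ to $\alpha$ and weight $2$ to the other variables, and let $F=F_1$. By Lemma~\ref{basic}, $F$ is tangent to the identity with an isolated fixed point and the directions $[v_a]$ are characteristic. By the same lemma, $F$ has integer coefficients after a linear change that fixes these directions.

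If $a\in\mathcal A$, then Lemma~\ref{resonance}\,b) and Theorem~\ref{manifolds} give a parabolic curve tangent to $[v_a]$. Conversely, an orbit tangent to $[v_a]$ is admissible and its coordinate $\alpha=U_1/x$ tends to $a$. By Lemmas~\ref{orbits} and \ref{resonance}\,a), $a\in\mathcal A$. For the last assertion, choose $\mathcal A$ non-recursive.
\end{proof}

\begin{cor}\label{cor1}
Let $d\ge14$. No algorithm decides whether a tangent to the identity polynomial germ in $\Diff\Cd d$ with integer coefficients has a non-trivial convergent orbit. The same holds for the existence of a parabolic curve.
\end{cor}
\begin{proof}
Take $\mathcal A$ non-recursive. Given $a\in\N$, replace the variable $\alpha$ in \eqref{eq:Y1} by the constant $a$, add variables with zero components if $d>14$, and consider $F_0$ with all weights equal to $2$, in the coordinates of Lemma~\ref{basic}\,c). All its non-trivial convergent orbits are admissible. By the argument above, it has a parabolic curve if $a\in\mathcal A$ and no non-trivial convergent orbit otherwise.
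\end{proof}

\begin{example}\label{example}
Already in dimension five, the directions with a tangent orbit need not form a semialgebraic set. Consider the vector field
$$\dot\alpha=0,\qquad\dot p=p,\qquad\dot q=(p-\alpha)q,\qquad\dot y=q-1,$$
with weights $(1,2,2,2)$. The map $F_1\in\Diff\Cd5$ has an isolated fixed point, and $[1:a:0:0:0]$ is characteristic for every $a\in\C$. Repeat the proof of Lemma~\ref{resonance} with the single frequency $\omega=1$, with $\alpha$ in the role of $w$, and without $y_2$. It shows that this direction has a parabolic curve if $a\in\N$ and no tangent orbit if $a\in\C\setminus\N$.
\end{example}

\section{Characteristic directions with parabolic domains}\label{sec:domains}

The construction of Section~\ref{sec:proof} imposes equalities on the orbits, so it cannot produce open sets. To prove Theorem~\ref{main2} we impose inequalities instead, and we detect the integers as the poles of a mean.

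Given $P\in\Z[m_1,\dots,m_{11}]$, put
$$R(w)=\prod_{\epsilon\in\{\pm1\}^{11}}P(i\epsilon_1w_1,\dots,i\epsilon_{11}w_{11})^2 .$$
This polynomial is even in each variable, so it has integer coefficients. Its values on $i\Z^{11}$ belong to $\N$, and it has a zero there if and only if $P$ has a zero in $\Z^{11}$. Let $D\ge\max\{8,\deg R\}$ be a multiple of $4$. Let $\|R\|$ be the sum of the moduli of the coefficients of $R$, and put $K=800\cdot2^DD(1+\|R\|)$. Let $Y$ be the triangular vector field on $\C^{40}$ given by
\begin{equation}\label{eq:Y2}
\begin{gathered}
\dot p_1=ip_1,\qquad\dot p_2=-ip_2,\qquad\dot w_j=0,\\
\dot q_j=(ip_1-ip_2-w_j)q_j+1,\qquad\dot y_l=H_l\,y_l,
\end{gathered}
\end{equation}
for $j=1,\dots,11$ and $l=1,\dots,16$, where, writing $r=p_1p_2+1$,
\begin{gather*}
H_1=r-\tfrac1{10},\qquad H_2=-r-\tfrac1{10},\qquad H_3=-r^2-\tfrac1{100},\\
H_4=w_1+\dots+w_{11}-\tfrac1{4D},\qquad H_5=R(w)-\tfrac12,\\
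H_{5+j}=K\left(1+w_1^D+\dots+w_{11}^D\right)-q_j .
\end{gather*}

Theorem~\ref{main2} will follow from the next lemma.

\begin{lemma}\label{poles}
\begin{enumerate}[a)]
\item If $Y$ has a stable approximate trajectory, then $P$ has a zero in $\Z^{11}$.
\item If $P$ has a zero in $\Z^{11}$, then $Y$ has an attracting regular solution.
\end{enumerate}
\end{lemma}

Before the proof, we compute the periodic solutions of the equation for $q_j$. Let $p_1=c_1e^{it}$, $p_2=c_2e^{-it}$ and $g=p_1+p_2$, and write $e^{\pm g}=\sum_{\mu\in\Z}b^\pm_\mu e^{i\mu t}$. For $w\notin i\Z$, the equation $\dot q=(g'-w)q+1$ has the entire $2\pi$-periodic solution
\begin{equation}\label{eq:periodic}
q^*=e^{g}\sum_{\mu\in\Z}\frac{b^-_\mu e^{i\mu t}}{w+i\mu},\qquad\text{with}\qquad\mean{q^*}=\sum_{\mu\in\Z}\frac{a_\mu}{w+i\mu},\quad a_\mu=b^+_{-\mu}b^-_\mu .
\end{equation}
We need two properties of the coefficients $a_\mu$.
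\begin{enumerate}[1.]
\item If $|c_1c_2+1|\le1/5$, then $\sum|a_\mu|<100$. Indeed, replacing $(c_1,c_2)$ by $(\lambda c_1,\lambda^{-1}c_2)$ does not change $a_\mu$, so we can assume that $|c_1|=|c_2|\le1.1$. Then $|g|\le2.2$ on $\R$, and the Cauchy--Schwarz inequality and Parseval's identity give $\sum|a_\mu|\le e^{4.4}<100$.
\item If $(c_1,c_2)=(1,-1)$, then $a_\mu>0$ for all $\mu$. In this case $g=2i\sin t$, so $a_\mu$ is the square of the Bessel coefficient
$$J_{|\mu|}(2)=\sum_{l\ge0}\frac{(-1)^l}{l!\,(l+|\mu|)!},$$
which is seen to be positive by grouping the terms in pairs.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{poles}]
a) Let $\sigma$ be the direction of the trajectory. Condition (i) for $p_1$ and $p_2$ gives $\real(\pm i\sigma)\le0$, so $\sigma=\pm1$. By Lemma~\ref{scalar}, $p_1$, $p_2$ and $w_j$ are equal to $c_1e^{i\sigma s}$, $c_2e^{-i\sigma s}$ and a constant, respectively, up to $O(s^{-3})$. From now on $w_j$ denotes that constant and $r=c_1c_2+1$.

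Adding the conditions (i) for $y_1$ and $y_2$ we get $-\sigma/5\le0$, so $\sigma=1$. The conditions for $y_1$, $y_2$ and $y_3$ now say that $|\real r|\le1/10$ and $(\imag r)^2\le(\real r)^2+1/100$. Hence $|r|\le1/5$.

Condition (i) for $q_j$ and condition (ii) for $w_j$ give $\real w_j>0$. Let $q_j^*$ be the solution \eqref{eq:periodic} with $w=w_j$. The function $f=(q_j-q_j^*)e^{-g}$ satisfies $f'=-w_jf+O(s^{-2})$, so it tends to zero by Lemma~\ref{scalar}. Thus $\mean{q_j}=\mean{q_j^*}$, and by property 1
\begin{equation}\label{eq:upper}
|\mean{q_j}|\le\frac{100}{\dist(w_j,i\Z)}.
\end{equation}
In particular all the $H_l$ have means, and these have non-positive real parts.

From $H_4$ we get $0<\real w_j\le1/(4D)$. If $|w_j|\ge1/2$, the angle between $w_j$ and the imaginary axis is then at most $\pi/(4D)$. As $4$ divides $D$, this gives $\real w_j^D\ge|w_j|^D/2$. If $|w_j|<1/2$, then $\real w_j^D\ge|w_j|^D/2-2^{1-D}$. Since $11\cdot2^{1-D}<1/2$, we obtain, with $\|w\|=\max|w_j|$,
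$$\real\left(1+w_1^D+\dots+w_{11}^D\right)\ge\tfrac12\left(1+\|w\|^D\right).$$
Combining this with $\real\mean{H_{5+j}}\le0$ and \eqref{eq:upper}, we find $m\in\Z^{11}$ such that
$$\|w-im\|\le\frac{200}{K(1+\|w\|^D)}\le1 .$$
It follows that
$$|R(w)-R(im)|\le D\|R\|(1+\|w\|)^D\|w-im\|\le\frac{200\cdot2^DD\|R\|}{K}\le\frac14 .$$
Finally, $H_5$ gives $\real R(w)\le1/2$. Therefore the natural number $R(im)$ is less than $1$, and $P$ has an integer zero.

b) Let $P(m)=0$ with $m\in\Z^{11}$. For small $\tau>0$ consider the entire periodic solution of \eqref{eq:Y2} given by
$$p_1=e^{it},\qquad p_2=-e^{-it},\qquad w_j=\tau-im_j,\qquad q_j=q_j^*,\qquad y_l=0 .$$
Here $r=0$, so $H_1$, $H_2$ and $H_3$ are negative constants. The constants $H_4$ and $H_5$ have negative real parts for small $\tau$, because $R(-im)=0$. By \eqref{eq:periodic} and property 2,
$$\real\mean{q_j^*}=\sum_{\mu\in\Z}\frac{a_\mu\tau}{\tau^2+(\mu-m_j)^2}\ge\frac{a_{m_j}}\tau ,$$
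which tends to $+\infty$ as $\tau\to0$. So we can fix $\tau$ such that $\real\mean{H_l}<0$ for all $l$.

For $p_1$, $p_2$ and $w_j$ we take $G=it$, $-it$ and $0$, with $\chi=0$. For $q_j$ we take $G=g$ and $\chi=w_j$. For $y_l$ we take $\chi=-\mean{H_l}$, and as $G$ a primitive of $H_l-\mean{H_l}$, which is periodic. With these choices the solution is regular and attracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $d>41$, add to \eqref{eq:Y2} variables with zero components, which does not affect Lemma~\ref{poles}. Give weight $2$ to all the variables and let $F=F_1$. Lemma~\ref{basic} applies with $\omega_1=i$ and $\omega_2=-i$. It shows that $F$ has the required algebraic properties after a linear change that fixes $[v]$. Every step of the construction is effective.

If $P$ has an integer zero, then Lemma~\ref{poles}\,b) and Theorem~\ref{manifolds} give a parabolic domain along $[v]$. If the points with orbit tangent to $[v]$ form a set of positive measure, then $P$ has an integer zero by Lemmas~\ref{measure} and \ref{poles}\,a). The last assertion follows from Theorem~\ref{hilbert}\,b).
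\end{proof}

\begin{cor}\label{cor2}
Let $d\ge41$. No algorithm decides whether a tangent to the identity polynomial germ in $\Diff\Cd d$ with integer coefficients has a parabolic domain. The same holds for the question of whether its non-trivial convergent orbits fill a set of positive measure.
\end{cor}
\begin{proof}
Use $F_0$ in place of $F_1$ in the preceding proof. If $P$ has an integer zero, there is a parabolic domain. Otherwise, by Lemmas~\ref{measure} and \ref{poles}\,a), the non-trivial convergent orbits fill a null set.
\end{proof}

\begin{remark}
The directions in Theorems~\ref{main1} and \ref{main2} are degenerate, and they are not isolated among characteristic directions. Our results say nothing about isolated ones. Nor do they contradict the existence of some parabolic curve at every isolated fixed point, since $F_1$ has parabolic curves inside $\{x=0\}$. The bounds $15$ and $41$ depend on the number of unknowns in Theorem~\ref{hilbert} and are not claimed to be optimal. We do not know the least dimensions in which the two problems become undecidable. For parabolic curves at an isolated fixed point it is at least three, by \cite{Lop-R}.
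\end{remark}

\end{document}
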